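\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Sign-Changing Solutions of the PME]{Convergence of Sign-Changing Solutions of the Porous Medium Equation with Vanishing Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We study compactly supported solutions of $u_t=\Delta(|u|^{m-1}u)$, $m>1$, on the line, and radial ones in $\R^N$. We prove that every nonzero solution with zero mass and zero first moment converges as $t\to\infty$, together with its free boundaries, to one of the self-similar solutions found by Hulshof in 1991. The limit is identified, up to sign and scaling, by the final number of sign changes of the potential of $u$. The initial data may change sign infinitely many times. Together with the known results for nonzero mass or first moment, this completes the classification of the asymptotic behaviors in one dimension and in the radial class.

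\tableofcontents

\section{Introduction}

Consider the porous medium equation (PME) without sign restriction:
\begin{equation}\tag{CP}
\left\{
\begin{array}{ll}
u_t=\Delta\varphi(u), & x\in\R^N,\ t>0,\\
u(x,0)=u_0(x), & x\in\R^N,
\end{array}\right.
\qquad \varphi(s):=|s|^{m-1}s,\quad m>1 .
\end{equation}
Throughout the paper we assume
\begin{equation}\tag{I}
u_0\in L^1(\R^N)\setminus\{0\}\ \mbox{ has compact support, and is radial if } N\geq 2 .
\end{equation}
A radial function will be regarded as an even function of $x\in\R$. Thus $\Delta y=y''+\frac{N-1}{x}y'$ and $\Delta y(0)=Ny''(0)$, and sign changes are counted on the whole line.

In 1980, Friedman and Kamin \cite{FK} proved that nonnegative solutions approach the Zel'dovich--Kompaneets--Barenblatt (ZKB) solution with the same mass. In 1991, Kamin and V\'azquez \cite{KV} treated data of changing sign on the line. They showed that the limit is again a ZKB solution, up to sign, if $\int u_0\neq0$, and that it is a dipole solution if $\int u_0=0$ and $\int xu_0\ne0$. For nonzero mass in any dimension see \cite[Chapter 18]{V}. In these results a conservation law determines both the decay rate and the amplitude of the limit. The remaining case is
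\begin{equation}\tag{M}
\int_{\R^N}u_0\,dx=0,\qquad \int_{\R^N}x\,u_0\,dx=0,
\end{equation}
where the second condition is automatic for radial data.

Also in 1991, Hulshof \cite{H} found all the compactly supported self-similar solutions (see also \cite{BHV}, and \cite{BV} for the $p$-Laplacian). Put $\K:=\{0,1,2,\dots\}$ if $N=1$, and $\K:=\{0,2,4,\dots\}$ if $N\ge2$.

\begin{thmA}[\cite{H}]
There are numbers $\beta_k>0$ $(k\in\K)$, strictly decreasing to $0$, and continuous functions $f_k$ with support $[-1,1]$ and exactly $k$ sign changes $($even functions if $N\geq2)$, such that
$$
U_{k,\lambda}(x,t):=\lambda^{\frac2{m-1}}\,t^{-\alpha_k}f_k\Big(\frac{x}{\lambda t^{\beta_k}}\Big),\qquad \alpha_k:=\frac{1-2\beta_k}{m-1},\quad\lambda>0,
$$
solves the PME. Every nonzero solution $t^{-\alpha}f(xt^{-\beta})$ with $\beta>0$, $(m-1)\alpha+2\beta=1$, and $f$ continuous and compactly supported $($even if $N\ge2)$ is one of the functions $\pm U_{k,\lambda}$. Here $\beta_0=\frac1{N(m-1)+2}$, and $\beta_1=\frac1{2m}$ if $N=1$.
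\end{thmA}

The cases $k=0$ and $k=1$ are the ZKB and dipole solutions. For $k\ge2$ the exponents come from a nonlinear eigenvalue problem rather than from a conservation law. In 1993, Bernis, Hulshof and V\'azquez \cite{BHV} proved on the line that the family $U_{2,\lambda}$ attracts the solutions whose initial data are second derivatives of {\it nonnegative} compactly supported functions. In 2001, Hulshof, King and Bowen \cite{HKB} gave a partly formal description of the ways in which sign changes disappear.

For the heat equation, the first nonzero moment of $u_0$ selects a Hermite function as the asymptotic profile. It is natural to ask whether Hulshof's list plays the same role for the PME, that is, whether it describes {\it every} solution satisfying (I). To our knowledge this has remained open beyond the cases just recalled. Our main theorem gives a positive answer.

\begin{thm}[General convergence theorem]\label{thm:main}
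Assume {\rm (I)} and {\rm (M)}, and let $u$ be the solution of {\rm (CP)}. Then there exist $k\in\K$ with $k\geq2$, $\lambda>0$ and $\sigma\in\{1,-1\}$ such that
$$
\lim_{t\to\infty}t^{\alpha_k}\|u(\cdot,t)-\sigma U_{k,\lambda}(\cdot,t)\|_{L^\infty}=0 .
$$
Moreover, the left-most and right-most points $l(t)$, $r(t)$ of the support of $u(\cdot,t)$ satisfy
$$
-l(t),\ r(t)=\lambda t^{\beta_k}[1+o(1)]\quad\mbox{as } t\to\infty .
$$
\end{thm}

In particular, the decay rate is always one of the powers $t^{-\alpha_k}$, without any logarithmic correction. Under (I) and (M) there is a unique compactly supported function $z(\cdot,t)$ with $\Delta z=u$. We call it the {\it potential} of $u$. It determines the index $k$.

\begin{thm}[Identification of the index]\label{thm:index}
In Theorem \ref{thm:main}, $z(\cdot,t)$ has at least $k-2$ sign changes for every $t>0$, and exactly $k-2$ for all large $t$. If $u_0$ is continuous, then it has at least $k$ sign changes.
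\end{thm}

\begin{rem}\rm
(1) When $z(\cdot,0)\geq0$ we get $k=2$, which is the situation of \cite{BHV}.

(2) If $N=1$, then $y=z_x$ solves $y_t=(|y_x|^{p-2}y_x)_x$ with $p=m+1$. So Theorem \ref{thm:main} also classifies the solutions of the one dimensional $p$-Laplacian equation, $p>2$, with compactly supported $W^{1,1}$ data of zero integral.

(3) We obtain no rate of convergence, and we do not treat nonradial solutions for $N\geq2$.
\end{rem}

Our method comes from the work of Lou and Zhou \cite{LZ} on nonnegative solutions of the PME with reactions (see also \cite{Zh}). They count intersections in spite of the degeneracy and the free boundaries. They then identify an $\omega$-limit by comparing the solution with the stationary solution that has the same value and slope as the limit at one point. For uniformly parabolic equations this scheme is due to Du and Matano \cite{DM}, and it rests on the Sturmian theory of \cite{M,A}; see \cite{G} for degenerate equations. We use it with self-similar solutions in place of stationary ones. We count the intersections of the potentials, which solve the dual equation studied in \cite{BHV}. They are classical solutions even at the free boundaries, and so all the intersection properties we need have elementary proofs.

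Three difficulties are specific to the present problem.
\begin{itemize}
\item[(1)] The data may have infinitely many sign changes, and $\beta_k\to0$, so it is not clear that the support grows like any power of $t$. We prove this by comparison with a rapidly oscillating self-similar solution.
\item[(2)] The exponent is not known in advance. We find it by choosing, among all large-scale limits of $z$, one with the fewest sign changes.
\item[(3)] Sign changes could be lost in such a limit. We show that a small nodal domain cannot keep up with the free boundary.
\end{itemize}

Section 2 contains the a priori estimates and the properties of self-similar profiles. Section 3 develops the zero number argument and deals with (1). Section 4 studies the large-scale limits, and Section 5 proves the two theorems.

\medskip
The following notation will be used.
\begin{itemize}
\item A {\it word} is a finite alternating string of signs $+,-$. It {\it occurs} in a continuous function $y$ if $y$ takes these signs at some points $x_1<\dots<x_n$.
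\item $\Z(y)$ is the supremum of $n-1$ over the words occurring in $y$, with $\Z(0)=-1$. We write $\Z(y;J)$ for the restriction to an interval $J$. If $0\le\Z(y)<\infty$, the longest word is unique, and we call it {\it the word of $y$}.
\item $\|\cdot\|$ is the supremum norm in $x$, and $s_+:=\max\{s,0\}$.
\end{itemize}
Note that a word which occurs in a pointwise limit of functions $y_n$ occurs in $y_n$ for all large $n$.

\section{Preliminaries}

\subsection{The potential and a priori estimates}
We use the following standard facts \cite{V}. The problem (CP) has a unique solution $u\in C([0,\infty);L^1)$. Solutions obey the comparison principle and the $L^1$ contraction property, and they are bounded and continuous for $t\geq t_0>0$. A compact support stays bounded on bounded time intervals, and the mass and the first moment are then conserved. Finally, a uniformly bounded family of solutions is locally equicontinuous \cite{DiB,S}.

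Under (I) and (M), the potential is
$$
z(x,t)=\int_x^\infty r^{1-N}\int_r^\infty s^{N-1}u(s,t)\,ds\,dr\qquad (x\ge0\mbox{ if }N\geq2).
$$
It is $C^2$ in $x$ for $t>0$. The distribution $z_t-\varphi(u)$ is harmonic and compactly supported in $x$, so it vanishes. Hence $z\in C^{2,1}(\R\times(0,\infty))$ and
\begin{equation}\label{dual}
z_t=\varphi(\Delta z).
\end{equation}
Put
$$
L_z(t):=\sup\{|x|\mid z(x,s)\neq0\mbox{ for some }0<s\le t\},\qquad L_0:=0 .
$$
Let $\Sol$ be the set of all nonzero $C^{2,1}$ solutions of \eqref{dual} on $\R\times(0,\infty)$, even if $N\ge2$, such that $L_z(t)<\infty$ for all $t$ and $\Delta z$ solves the PME in the above sense on each interval $[t_0,\infty)$, $t_0>0$. This set is invariant under the scalings
$$
(S_{\rho,\tau}z)(x,t):=\big(\tau\rho^{-2m}\big)^{\frac1{m-1}}z(\rho x,\tau t),\qquad \rho,\tau>0 .
$$
For $z\in\Sol$ we have
\begin{equation}\label{univ}
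\|\Delta z(\cdot,t)\|\le C\Big(\frac{L_z(t)^2}{t}\Big)^{\frac1{m-1}},\qquad
\|z(\cdot,t)\|\le C\Big(\frac{L_z(t)^{2m}}{t}\Big)^{\frac1{m-1}},
\end{equation}
with $C=C(m,N)$. Indeed, let $L=L_z(t)$ and $2N(m-1)A^{m-1}=(4L^2)^{1/m}$. Then $A(s-t_0)^{-1/(m-1)}(4L^2-x^2)^{1/m}$ is a supersolution of the PME for $|x|\le 3L/2$, $s>t_0$. Comparing it with $\pm\Delta z$ and letting $t_0\to0$ gives the first bound. The second one follows by integration.

A {\it region} is a set $D=\{\ell_-(t)\le x\le\ell_+(t),\ t_1\le t\le t_2\}$ with continuous $\ell_-<\ell_+$. Its parabolic boundary consists of its base and its two sides. Sub- and supersolutions of \eqref{dual} in $D$ are continuous in $D$ and $C^{2,1}$ off the parabolic boundary. If $N\geq2$, either $D$ lies in $\{x>0\}$ or they are even.

\begin{lem}\label{lem:mp}
Let $z_1$ be a subsolution and $z_2$ a supersolution of \eqref{dual} in $D$, and let $d=z_1-z_2$. Then every connected component $O$ of $\{d>0\}$ in $D$ meets the parabolic boundary.
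\end{lem}

\begin{proof}
Suppose not. For small $\varepsilon>0$, the function $d-\varepsilon(t-t_1)$ has a positive maximum over $\overline O$, and it is attained in $O$. At that point $d_t\ge\varepsilon$, $d_x=0$ and $d_{xx}\le0$. So $\Delta d\le0$ and $d_t\le\varphi(\Delta z_1)-\varphi(\Delta z_2)\le0$, a contradiction.
\end{proof}

Let $q:=\frac{2m-1}{m-1}>2$, and define $\kappa>0$ by $\kappa q=(\kappa q(q-1))^m$. For $c>0$, the $C^2$ function
\begin{equation}\label{tw}
b_c(s):=\kappa\, c^{\frac1{m-1}}s_+^q\quad\mbox{satisfies}\quad c\,b_c'=\varphi(b_c'').
\end{equation}

\begin{lem}[Small nodal domains move slowly]\label{lem:slow}
Let $z\in\Sol$, $0<t_1<t_2$ and $x_0,\eta>0$. Let $O$ be a component of $\{z\ne0\}$ in $\R\times[t_1,t_2]$. Assume that $O$ contains no point $(x,t_1)$ with $x>x_0$, and that $|z|\le\eta$ on $O\cap\{x=x_0\}$. Then
$$
x\le x_0+C(m)\big(\eta^{m-1}(t_2-t_1)\big)^{\frac1{2m}}\quad\mbox{on } O .
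$$
The same statement holds in the negative direction.
\end{lem}

\begin{proof}
Choose $\delta,c>0$ with $c(t_2-t_1)=\delta$ and $b_c(\delta)=\eta$. Then $\delta$ is a constant multiple of $(\eta^{m-1}(t_2-t_1))^{1/(2m)}$. The function $b(x,t):=b_c(x_0+\delta+c(t-t_1)-x)$ is a supersolution for $x>0$, because $b_x\le0$. Take $X>x_0+L_z(t_2)$. A component of $\{\pm z>b\}$ in $[x_0,X]\times[t_1,t_2]$ which meets $O$ is contained in $O$, so it cannot meet the parabolic boundary. By Lemma \ref{lem:mp}, $|z|\le b$ on $O\cap\{x\geq x_0\}$. Hence $x<x_0+2\delta$ on $O$.
\end{proof}

From now on, $z_n\to w$ means that $z_n$ and $\Delta z_n$ converge uniformly on $\R\times[1/T,T]$ for every $T>1$. This implies convergence in $C^{2,1}_{loc}$.

\begin{lem}[Compactness]\label{lem:compact}
Let $z_n\in\Sol$ with $\sup_nL_{z_n}(1)<\infty$. Then, along a subsequence, $z_n\to w\in\Sol\cup\{0\}$, and for $0<t_1<t_2$,
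\begin{equation}\label{support}
\limsup_{n\to\infty}L_{z_n}(t_2)\le\max\Big\{\limsup_{n\to\infty}L_{z_n}(t_1),\ L_w(t_2)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{univ} and comparison with constants, $z_n$ and $\Delta z_n$ are uniformly bounded for $t\ge\varepsilon$, for each $\varepsilon>0$. By Lemma \ref{lem:slow}, $L_{z_n}(T)$ is bounded for each $T$. Equicontinuity gives a convergent subsequence, and $\Delta w$ solves the PME by the $L^1$ contraction property. If $x_0$ exceeds the right side of \eqref{support}, then $z_n(\pm x_0,\cdot)\to0$ uniformly on $[t_1,t_2]$. Lemma \ref{lem:slow}, applied to every component, gives $L_{z_n}(t_2)\le x_0+o(1)$.
\end{proof}

\subsection{Self-similar solutions}
Let $0<\beta<\min\{\beta_0,\frac1{2m}\}$. Then the numbers
$$
\gamma:=\frac{1-2m\beta}{m-1},\qquad \mu:=\gamma+(2-N)\beta
$$
are positive. The function $V(x,t)=t^{-\gamma}F(xt^{-\beta})$ solves \eqref{dual} if and only if
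\begin{equation}\label{ode}
\varphi(f)+\beta\xi F'+\gamma F=0,\qquad f:=\Delta F .
\end{equation}
A $C^2$ solution on $\R$, even if $N\geq2$, is called a {\it regular profile}. If $N\ge2$, a solution on $(0,\infty)$ that is unbounded near $0$ is called a {\it singular profile}. Differentiating \eqref{ode} gives $\varphi(f)'=-\mu F'-\beta\xi f$. Therefore
\begin{equation}\label{energy}
E:=\frac m{m+1}|f|^{m+1}+\frac\mu2F'^2\quad\mbox{satisfies}\quad E'=-\beta\xi f^2-\frac{(N-1)\mu}{\xi}F'^2 .
\end{equation}

\begin{lem}\label{lem:profile}
\begin{enumerate}[{\rm (i)}]
\item There is a profile with any prescribed value and slope at a given point $\xi_0\ne0$ $(\xi_0>0$ if $N\ge2)$. There is an even regular profile with $F(0)=1$.
\item Let $F\not\equiv0$ be a profile. Then $P:=\{\xi\mid (F,F')(\xi)\ne(0,0)\}$ is an open interval, which contains $0$ if $F$ is regular. Every critical point of $F$ in $P$ is a nondegenerate local maximum of $|F|$. If $J$ is a compact subset of the domain of $F$, then $F$, $F'$ and $f$ have finitely many zeros in $P\cap J$.
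\item If $F$ is regular, $P$ is bounded and $F$ has $j$ zeros in $P$, then $f$ has exactly $j+2$ sign changes.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The equation reads $\Delta F=-\varphi^{-1}(\gamma F+\beta\xi F')$, and $|\varphi^{-1}(s)|\le1+|s|$. So Peano's theorem gives solutions on $\R$ if $N=1$, and on $(0,\infty)$ if $N\geq2$. We do not need their uniqueness.

Suppose that $N\ge2$ and $F$ is bounded near $0$. Then $Q:=\xi^{N-1}F'$ satisfies $|Q'|\le C(\xi^{N-1}+\xi|Q|)$ near $0$, so it has a limit at $0$. This limit is zero, since $F$ is bounded. Hence $F'=O(\xi)$, $f$ has a limit at $0$, and $F$ extends to a regular profile.

The solution with $F(0)=1$, $F'(0)=0$ is obtained near $0$ by the usual contraction argument, because $\varphi^{-1}$ is smooth near $\gamma$.

(ii). By \eqref{ode}, $P=\{E>0\}$, and by \eqref{energy}, $E$ is nonincreasing as $\xi$ moves away from $0$. This gives the first assertion. At a zero of $F'$ in $P$ we have $\varphi(f)=-\gamma F\neq0$, which gives the second. At a zero of $f$ in $P$ we have $\varphi(f)'=-\mu F'\ne0$. Thus the zeros of all three functions are isolated in $P$. Moreover, an interval where $F\neq0$ contains at most one zero of $F'$, and an interval where $F'\neq0$ contains at most one zero of $f$.

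It remains to show that the zeros of $F$ do not accumulate at a nonzero endpoint of $P$. Let $0<a<b$ be consecutive zeros, with $F>0$ in $(a,b)$, say. Let $c\in(a,b)$ be the critical point, and let $p$ maximize $-F'$ on $[c,b]$. Then $F'(p)<0$ and $F''(p)\le0$, so $f(p)\le0$. By \eqref{ode},
$$
\beta p|F'(p)|\le\gamma F(p)\le\gamma(b-c)|F'(p)| .
$$
So $b-a\ge\beta a/\gamma$, which excludes accumulation. Negative zeros are treated in the same way.

(iii). By (ii), $F$ has exactly $j+1$ critical points in $P$, and $f\neq0$ at each of them. They divide $P$ into $j+2$ intervals. The function $|\xi|^{N-1}F'$ vanishes at both ends of each interval, so $f$ changes sign inside it. By the proof of (ii), it does so only once.
\end{proof}

Let $k\in\K$, $k\ge2$. Then $\beta_k<\min\{\beta_0,\frac1{2m}\}$, and we write $\gamma_k$ for the corresponding $\gamma$. The mass of $U_{k,\lambda}$ is a multiple of $t^{N\beta_k-\alpha_k}$, and for $N=1$ its first moment is a multiple of $t^{2\beta_k-\alpha_k}$. Both exponents are nonzero, so $U_{k,\lambda}$ satisfies (M). Its potential is
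$$
W_{k,\lambda}(x,t)=t^{-\gamma_k}F_{k,\lambda}(xt^{-\beta_k}),\qquad F_{k,\lambda}(\xi)=\lambda^{\frac{2m}{m-1}}F_k(\xi/\lambda).
$$
By Lemma \ref{lem:profile}, $F_k$ has exactly $k-2$ zeros in $(-1,1)$, all simple, and $F_k(0)\ne0$ if $N\geq2$.

\section{Zero Number Argument and Growth of the Support}

\subsection{Intersection number properties}
We use a standard fact of plane topology: if four distinct boundary points of a closed disc are in the cyclic order $A,B,A',B'$, then any path in the disc from $A$ to $A'$ meets any path from $B$ to $B'$. In particular, disjoint paths from the top of a region to its base keep their order.

\begin{lem}\label{lem:zero}
Let $d$ be the difference of two solutions of \eqref{dual} in a region $D$. Assume that on each side of $D$ the function $d$ is everywhere positive, everywhere negative, or identically zero. Let $\Z(t)$ be the number of sign changes of $d(\cdot,t)$ in $[\ell_-(t),\ell_+(t)]$.
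\begin{enumerate}[{\rm (i)}]
\item Every word that occurs in $d(\cdot,t_2)$ occurs in $d(\cdot,t_1)$. In particular, $\Z(t_2)\le\Z(t_1)$.
\item Assume that $\Z(t_1)<\infty$ and that $D$ contains a rectangle $[x_-,x_+]\times[t_1,t_2]$. If $d>0$ on the top and the sides of this rectangle, and $d(x_0,t_1)<0$ for some $x_0\in(x_-,x_+)$, then $\Z(t_2)\le\Z(t_1)-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Let $d(\cdot,t_2)$ have alternating signs at $x_1<\dots<x_n$. By Lemma \ref{lem:mp}, $(x_i,t_2)$ is joined to the parabolic boundary by a path on which $d$ keeps its sign. If the path ends on a side, we continue it down that side. So it ends at a point $(y_i,t_1)$. Consecutive paths are disjoint, and hence $y_1<\dots<y_n$.

(ii). A longest alternating sequence at time $t_2$ can be chosen through any given point where $d\neq0$. Choose it with $x_i=x_-$, and take the left side of the rectangle as the $i$-th path. The two neighboring paths, when present, lie in $\{d<0\}$ and avoid the top and the sides of the rectangle. So $y_{i-1}<x_-$ and $y_{i+1}>x_+$. Replacing $y_i$ by the three points $x_-,x_0,x_+$ gives an alternating sequence at time $t_1$ with two more points.
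\end{proof}

Part (i) applies on the whole line if both solutions have bounded supports. In particular, $\Z(z(\cdot,t))$ is nonincreasing for $z\in\Sol$.

Because of the degeneracy, intersections might accumulate. The next lemma shows that a shift in time removes this possibility.

\begin{lem}\label{lem:generic}
Let $y\in C^1(\R)$ with $\Z(y)<\infty$. Let $F$ be a profile, $J$ a compact interval in its domain, and $V=t^{-\gamma}F(xt^{-\beta})$. Then every open interval of positive times contains a time $\theta$ such that
$\Z(y-V(\cdot,\theta);\theta^\beta J)<\infty$.
\end{lem}

\begin{proof}
We may assume $F\not\equiv0$. Let $\Sigma$ be the set of nonzero points of $J$ which are endpoints of $P$, or zeros of $f$ in $P$. It is finite by Lemma \ref{lem:profile}. We discard three sets of times.

First, for each $\xi\in\Sigma$ we discard the boundary of the closed set
$$
B_\xi:=\{\theta>0\mid y(\xi\theta^\beta)=\theta^{-\gamma}F(\xi)\}.
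$$
Secondly, if $0\in J$, then $(F(0),F'(0))\ne(0,0)$. So $y-V(\cdot,\theta)$ and its derivative both vanish at $x=0$ for at most one $\theta$, which we discard. What remains is open and dense.

Thirdly, the set $\{(x,\theta)\mid V(x,\theta)=y(x),\ V_t(x,\theta)\ne0\}$ is a countable union of $C^1$ graphs $\theta=\Theta_i(x)$, along which $y'-V_x=V_t\Theta_i'$. We discard the critical values of all the $\Theta_i$. They form a null set by Sard's theorem.

Let $\theta$ be a remaining time. By compactness, it suffices to show that $d:=y-V(\cdot,\theta)$ has finitely many sign changes near each of its zeros $x=\xi\theta^\beta$, $\xi\in J$. If $\xi=0$ or $f(\xi)\ne0$, the zero is simple. If $\xi\notin\overline P$, then $d=y$ near $x$. Otherwise $\xi\in\Sigma$, and $\theta$ is an interior point of $B_\xi$. This means that $|x|^{\gamma/\beta}y(x)$ is locally constant. On the other hand, $|x|^{\gamma/\beta}V(x,\theta)$ is monotone on each side of the zero, since by \eqref{ode} its derivative is $\varphi(f)$ times a nonvanishing factor. So $d$ does not change sign on either side near that zero.
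\end{proof}

\subsection{A power lower bound}
The next result needs no assumption on the sign changes of $z$.

\begin{prop}\label{prop:growth}
For every $z\in\Sol$ there exists $\beta>0$ such that $L_z(t)/t^\beta$ is unbounded on $[1,\infty)$. In particular, $z(\cdot,t)\not\equiv0$ for every $t>0$.
\end{prop}

\begin{proof}
The second assertion follows from the first, since a solution that vanishes at one time vanishes afterwards. Suppose that the first assertion fails. Then $L_z(t)=o(t^\beta)$ for every $\beta>0$. After a scaling and a reflection, we may assume that $y:=z(\cdot,1)$ satisfies $|y|>A>0$ on an interval $J=[x_1,x_2]\subset(0,\infty)$. Fix $R>L_z(1)$.

\medskip
{\it Step 1. An oscillating profile.} We claim that for every $M>0$ there are $a,h,\beta>0$ and an even regular profile $F$ with exponent $\beta$, such that $v(x):=aF(x/h)$ satisfies
\begin{equation}\label{osc}
|v|<A\ \mbox{ on } J,\qquad |v'|+|\Delta v|>M\ \mbox{ on }[-R,R].
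\end{equation}

Take even regular profiles with $F(0)=1$ and let $\beta\to0$. Their energies are uniformly bounded. By \eqref{ode}, a subsequence converges in $C^2_{loc}(\R)$ to an even function $F_*$ with
$$
\varphi(f_*)=-\frac{F_*}{m-1},\qquad f_*=\Delta F_*,\qquad F_*(0)=1 .
$$
It suffices to obtain \eqref{osc} with $F_*$ in place of $F$. By \eqref{energy} with $\beta=0$, the energy $E_*$ of $F_*$ satisfies $-2(N-1)E_*/\xi\le E_*'\le0$ for $\xi>0$. So $E_*>0$.

Let $0<h<1$ and $e:=E_*(x_1/h)\le E_*(0)$. For $\xi\ge x_1/h$ we have $E_*\le e$, and hence $|F_*|\le C_1e^{m/(m+1)}$. For $|\xi|\le R/h$ we have $E_*\ge(x_1/R)^{2(N-1)}e$. Since $e$ is bounded above, and both $\frac12$ and $\frac1{m+1}$ are less than $\frac m{m+1}$, it follows that $|F_*'|+|f_*|\ge c_1e^{m/(m+1)}$ there. The constants $C_1,c_1$ do not depend on $h$. With $a:=A/(2C_1e^{m/(m+1)})$ we get
$$
|v|\le\frac A2\ \mbox{ on } J,\qquad |v'|+|\Delta v|\ge\frac{c_1A}{2C_1h}\ \mbox{ on }[-R,R].
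$$
The claim follows by taking $h$ small.

\medskip
{\it Step 2. For large $M$, $d:=y-v$ has fewer sign changes than $v$.} Decrease $R$ slightly, keeping $R>L_z(1)$, so that $v(R)v'(R)\ne0$. Let $n$ be the number of critical points of $v$ in $(-R,R)$. By Lemma \ref{lem:profile} (ii), $v$ has opposite signs at consecutive critical points. So $\Z(v;[-R,R])\ge n-1$.

Let $M>\|y'\|+\|\Delta y\|$. For $0\le s\le1$, the derivative and the Laplacian of $sy-v$ have no common zero in $[-R,R]$. Hence all critical points of $sy-v$ in this interval are nondegenerate, and none of them is at $\pm R$. Their number does not depend on $s$, so $d$ has exactly $n$ of them.

At least four of these lie in $J$ if $M$ is large. To see this, divide $J$ into four intervals of length $\ell$, and suppose that $d'\neq0$ in the interior of one of them. We have $|d|\le C_0:=A+\|y\|$ on $J$. So $|d'(\bar x)|\le6C_0/\ell$ at some point $\bar x$ in the middle third of this interval. The function
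$$
|d'(x)|+55C_0\ell^{-3}(x-\bar x)^2
$$
then attains its minimum over the interval at an interior point. At that point $|d'|\le6C_0/\ell$ and $|d''|\le110C_0/\ell^2$. This bounds $|v'|+|\Delta v|$ there independently of $M$, and contradicts \eqref{osc} for large $M$.

Thus $[-R,R]$ is divided into $n+1$ intervals on which $d$ is strictly monotone. At least three of them lie in $J$, where $d\neq0$. Therefore $\Z(d;[-R,R])\le n-2$. Since $d=-v$ for $|x|\ge R$ and $v(\pm R)\neq0$, we obtain
\begin{equation}\label{deficit}
\Z(d;[-R',R'])<\Z(v;[-R',R'])<\infty\quad\mbox{for every }R'\ge R.
\end{equation}

\medskip
{\it Step 3. Conclusion.} The function
$$
V(x,t):=a\,\theta^{-\gamma}F\Big(\frac{x}{h\theta^\beta}\Big),\qquad\theta=\theta(t):=1+a^{m-1}h^{-2m}(t-1),
$$
solves \eqref{dual}, and $V(\cdot,1)=v$. Choose $R'\geq R$ such that $L_z(t)<R'\theta(t)^\beta$ for all $t\ge1$. Lemma \ref{lem:zero} applies to $z-V$ in $\{|x|\le R'\theta^\beta\}$. By \eqref{deficit}, $z-V$ has fewer sign changes than $V$ on $[-R'\theta^\beta,R'\theta^\beta]$ for every $t\geq1$. However, \eqref{univ} gives $\|z(\cdot,t)\|=o(t^{-\gamma})$. So for large $t$ the word of $-V$ on this interval occurs in $z-V$, a contradiction.
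\end{proof}

\section{Blow-down Limits}

We call $w\in\Sol$ a {\it blow-down} of $z\in\Sol$ if
\begin{equation}\label{bd}
S_{\rho_n,t_n}z\to w\quad\mbox{for some sequences with}\quad t_n\to\infty,\quad \sup_n\frac{L_z(t_n)}{\rho_n}<\infty .
\end{equation}
Let $\B(z)$ be the set of all blow-downs of $z$. They are nonzero by definition. By Lemma \ref{lem:zero},
\begin{equation}\label{lsc}
\Z(w(\cdot,t))\le\Z(z(\cdot,s))\quad\mbox{for all }w\in\B(z)\mbox{ and } t,s>0 .
\end{equation}

\subsection{Existence and number of sign changes}
The choice of times in part (i) below is a simple form of the device known as P\'olya peaks.

\begin{lem}\label{lem:bd}
Let $z\in\Sol$.
\begin{enumerate}[{\rm (i)}]
\item If $\beta>0$ and $L_z(t)/t^\beta$ is unbounded on $[1,\infty)$, then there is a blow-down $w$ with $\rho_n/t_n^\beta\to\infty$ in \eqref{bd} and $L_w(t)\le2t^\beta$ for $0<t\le1$.
\item If $w\in\B(z)$, then $\B(w)\subset\B(z)$.
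\end{enumerate}
\end{lem}

\begin{proof}
(i). Choose $t_n\in[1,n]$ at which $L_z(t)/t^\beta$ is at least half of its supremum over $[1,n]$. Put $\rho_n:=L_z(t_n)$ and $z_n:=S_{\rho_n,t_n}z$. Then $t_n\to\infty$, $\rho_n/t_n^\beta\to\infty$, $L_{z_n}(1)=1$, and $L_{z_n}(t)\le2t^\beta$ for $1/t_n\le t\le1$. Let $w$ be a limit given by Lemma \ref{lem:compact}. If $w=0$, then \eqref{support} gives $1\le2t^\beta$ for all $t\in(0,1)$, which is false.

(ii). Let $z_n=S_{\rho_n,t_n}z\to w$ and $S_{r_j,s_j}w\to w'$ as in \eqref{bd}. We may assume $s_j>1$. Then $Cr_j\ge L_w(s_j)\ge L_w(1)>0$. By \eqref{support}, $\limsup_nL_{z_n}(s_j)\le C'r_j$, with $C'$ independent of $j$. Since $S_{r_j,s_j}z_n=S_{r_j\rho_n,s_jt_n}z$, a diagonal sequence shows that $w'\in\B(z)$.
\end{proof}

\begin{lem}[Fast growth forces few sign changes]\label{lem:fast}
Let $k\in\K$, $k\ge2$. If \eqref{bd} holds with $\rho_n/t_n^{\beta_k}\to\infty$, then $\Z(w(\cdot,t))<k-2$ for all $t>0$.
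\end{lem}

\begin{proof}
Otherwise some $w(\cdot,\tau)$ contains a word of length $k-1$. It is the word of $\sigma F_k$ for a suitable sign $\sigma$. Choose $\xi_0$ with $F_k(\xi_0)\neq0$, taking $\xi_0=0$ if $N\ge2$, and put
$$
W(x,t):=\sigma W_{k,\lambda}(x+\lambda\xi_0,t).
$$
For large $\lambda$, $|W|>|z|$ on the support of $z(\cdot,1)$ at time $1$. So $z-W$ has the same sign as $-W$ at every point at time $1$, and the word of $\sigma F_k$ does not occur in it. By Lemma \ref{lem:zero}, this word does not occur in $z-W$ at any later time.

On the other hand, $\|(S_{\rho_n,t_n}W)(\cdot,\tau)\|\le C(t_n^{\beta_k}/\rho_n)^{2m/(m-1)}\to0$. So $S_{\rho_n,t_n}(z-W)\to w$ at time $\tau$, and the word does occur at time $\tau t_n$ for large $n$. This is a contradiction.
\end{proof}

\subsection{No loss of sign changes}

\begin{lem}\label{lem:noloss}
Let $z\in\Sol$ and $\sigma W_{k,\lambda}\in\B(z)$. Then there exists $t_0>0$ such that $\Z(z(\cdot,t_0))=k-2$, and $z(0,t_0)\ne0$ if $N\ge2$.
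\end{lem}

\begin{proof}
Write $\beta=\beta_k$ and $z_n=S_{\rho_n,t_n}z\to W:=\sigma W_{k,\lambda}$, with $L_{z_n}(1)\le C$. Choose $\xi_1\in(0,\lambda)$ such that $F_{k,\lambda}\ne0$ for $\xi_1\le|\xi|<\lambda$. Then choose $T>1$ with $X:=\xi_1T^\beta>C+2$. For large $n$, the $C^1$ convergence shows that $z_n(\cdot,T)$ has exactly $k-2$ zeros in $[-X,X]$, all simple. It also gives $z_n(0,T)\neq0$ if $N\geq2$.

We show that there is no further sign change for $x\geq X$. Assume, say, that $W>0$ on the curve $\Gamma:=\{(\xi_1t^\beta,t)\mid 1\le t\le T\}$. Then $W\geq0$ to the right of $\Gamma$, and $z_n>0$ on $\Gamma$ for large $n$. Suppose that $z_n(x,T)<0$ for some $x>X$, and let $O$ be the component of $\{z_n\ne0\}$ in $\R\times[1,T]$ containing $(x,T)$. It lies to the right of $\Gamma$. Hence
$$
|z_n|\le\sup_{\R\times[1,T]}|z_n-W|\to0\quad\mbox{on } O.
$$
Lemma \ref{lem:slow} with $x_0=C+1$ gives $x\le C+2$ for large $n$, a contradiction. The left side is treated in the same way. We take $t_0=Tt_n$ with $n$ large.
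\end{proof}

In the radial case we cannot translate the comparison solutions, so we need to know that a certain blow-down does not vanish at the origin.

\begin{lem}\label{lem:hole}
Let $N\ge2$ and $w\in\Sol$. Assume that $\Z(w(\cdot,t))$ is finite and independent of $t>0$, and that $L_w(t)\to0$ as $t\to0$. Then $w(0,1)\ne0$.
\end{lem}

\begin{proof}
Write $\Z(w(\cdot,t))=2j$. There are points $0\le x_0<x_1<\dots<x_j$ at which $w(\cdot,1)$ alternates in sign. We may assume $w(x_0,1)>\delta>0$. Suppose that $w(0,1)=0$, so that $x_0>0$.

Let $X:=L_w(1)+1$ and $b(x,t):=b_c(x+c(t-\frac12))$. Fix $c>0$ so small that $b<\delta$ on $[0,X]\times[0,1]$. Since $b_x\ge0$, $b$ is a subsolution for $x>0$ by \eqref{tw}. Choose $\varepsilon\in(0,\frac14)$ with $L_w(\varepsilon)<c/4$, and put $D:=[0,X]\times[\varepsilon,1]$.

By Lemma \ref{lem:mp} applied to $w-\delta$, there is a path $\Gamma\subset\{w>\delta\}$ from $(x_0,1)$ to a point $(y_0,\varepsilon)$. Since $w$ is even, we may take $\Gamma\subset D$. Following $x_1,\dots,x_j$ down in the same way, as in Lemma \ref{lem:zero}, we find that $w(\cdot,\varepsilon)$ has at least $j$ sign changes on $[y_0,\infty)$. Therefore $w(\cdot,\varepsilon)\ge0$ on $[0,y_0]$; otherwise it would have at least $2j+2$ sign changes on $\R$. Also $y_0<c/4$, so $b(\cdot,\varepsilon)=0$ on $[0,y_0]$.

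Let $O$ be the component of $\{b>w\}$ in $D$ containing $(0,1)$. It is disjoint from $\Gamma$, so it meets neither the base nor the right side of $D$. For small $\eta>0$, the function $b-w-\eta t$ has a positive maximum over $\overline O$. As in Lemma \ref{lem:mp}, this is impossible at a point with $x>0$. At a maximum point $(0,t)$ we must have $b_x\le w_x=0$, and hence $b_x=b_{xx}=b_t=0$. Then $w_{xx}\ge0$, so $w_t\geq0$, whereas $b_t-w_t\ge\eta$. This contradiction proves the lemma.
\end{proof}

\section{General Convergence}

We first prove convergence when no sign changes are lost at large scales.

\begin{prop}\label{prop:conv}
Let $v\in\Sol$ and $k\in\K$, $k\geq2$. Assume that
\begin{enumerate}[{\rm (a)}]
\item $\Z(v(\cdot,t_0))\le k-2$ for some $t_0>0$, and $v(0,t_0)\neq0$ if $N\ge2$;
\item $\Z(w(\cdot,t))\ge k-2$ for all $w\in\B(v)$ and $t>0$.
\end{enumerate}
Then there exist $\lambda>0$ and $\sigma\in\{1,-1\}$ such that
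$$
S_{\tau^{\beta_k},\tau}v\to\sigma W_{k,\lambda}\quad\mbox{and}\quad\frac{L_v(\tau)}{\tau^{\beta_k}}\to\lambda\qquad\mbox{as }\tau\to\infty .
$$
\end{prop}

\begin{proof}
Write $\beta=\beta_k$, $\gamma=\gamma_k$ and $v^\tau(x,t):=(S_{\tau^\beta,\tau}v)(x,t)=\tau^\gamma v(\tau^\beta x,\tau t)$.

\medskip
{\it Step 1. Two-sided bounds.} We claim that
\begin{equation}\label{two}
L_v(t)\le Ct^\beta,\qquad c\,t^{-\gamma}\le\|v(\cdot,t)\|\le Ct^{-\gamma},\qquad t\ge t_0,
\end{equation}
for some $c,C>0$. If $L_v(t)/t^\beta$ were unbounded, Lemmas \ref{lem:bd} (i) and \ref{lem:fast} would contradict (b). Together with \eqref{univ}, this proves the upper bounds.

For the lower bound, choose $x_0$ with $v(x_0,t_0)\ne0$, taking $x_0=0$ if $N\ge2$. By (a), at most one of the two words of length $k-1$ occurs in $v(\cdot,t_0)$. Put $W(x,t):=\pm W_{k,\lambda}(x-x_0,t)$, with the sign chosen so that the word of $-W$ does not occur in $v(\cdot,t_0)$. For small $\lambda$, $|W|<|v|$ on the support of $W(\cdot,t_0)$ at time $t_0$. So $v-W$ and $v$ have the same sign everywhere at that time. By Lemma \ref{lem:zero}, the word of $-W$ does not occur in $v-W$ for any $t\geq t_0$. Hence $\|v(\cdot,t)\|$ is not less than the smallest of the $k-1$ positive local maxima of $|W(\cdot,t)|$, which equals $c\,t^{-\gamma}$ for some $c>0$.

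\medskip
{\it Step 2. Every limit is self-similar.} By \eqref{two} and Lemma \ref{lem:compact}, every sequence $\tau_n\to\infty$ has a subsequence along which $v^{\tau_n}\to w\in\Sol$. We show that
$$
G:=tw_t+\beta xw_x+\gamma w\equiv0 .
$$
Suppose not. After multiplying $\tau_n$ by a constant and possibly replacing $v$ by $-v$, we have $G(x_0,1)>0$ for some $x_0\ne0$, with $x_0>0$ if $N\geq2$. Let $F$ be a profile with exponent $\beta$ such that
$$
F(x_0)=w(x_0,1),\qquad F'(x_0)=w_x(x_0,1),
$$
and put $V=t^{-\gamma}F(xt^{-\beta})$. Since $tV_t+\beta xV_x+\gamma V=0$, the difference $d:=w-V$ satisfies
$$
d=d_x=0,\qquad \varphi(\Delta w)-\varphi(\Delta V)=d_t=G>0\qquad\mbox{at }(x_0,1).
$$
So $d_{xx}>0$ and $d_t>0$ near $(x_0,1)$. Choose first $\delta>0$ small, and then $\varepsilon>0$ small. Then $d>0$ on the top and the sides of
$$
Q:=[x_0-\delta,x_0+\delta]\times[1-\varepsilon,1+\varepsilon],
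$$
and $d(x_0,1-\varepsilon)<0$.

If $F$ is regular, let $J:=[-R,R]$. If $F$ is singular, let $J:=[\xi_-,R]$, where $\xi_->0$ is small and satisfies
$$
|F(\xi_-)|>\sup_{t\ge t_0}\,(t+1)^\gamma\|v(\cdot,t)\|.
$$
We take $R$ large and $\xi_-$ small enough that $L_v(t)<Rt^\beta$ for $t\ge t_0$, and that $xt^{-\beta}$ is interior to $J$ for $(x,t)\in Q$. By (a) and Lemma \ref{lem:generic}, there is $s\in(0,1)$ such that
$$
\Z(t):=\Z\big(v(\cdot,t)-V(\cdot,t+s);\,(t+s)^\beta J\big)
$$
is finite at $t=t_0$. By the choice of $J$, the side conditions of Lemma \ref{lem:zero} hold for all $t\ge t_0$. So $\Z(t)$ is finite and nonincreasing.

The rescaled difference $v^{\tau_n}(x,t)-V(x,t+s/\tau_n)$ tends to $d$ uniformly on $Q$. For large $n$, Lemma \ref{lem:zero} (ii) therefore applies to the image of $Q$ under $(x,t)\mapsto(\tau_n^\beta x,\tau_nt)$. It gives
$$
\Z((1+\varepsilon)\tau_n)\le\Z((1-\varepsilon)\tau_n)-2 .
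$$
This cannot happen for infinitely many $n$. Hence $G\equiv0$.

Thus $\Delta w$ is a nonzero compactly supported self-similar solution with exponent $\beta_k$. By Theorem A, $w=\sigma W_{k,\lambda}$ for some $\sigma$ and $\lambda$. Moreover, \eqref{support} and \eqref{two} give $\limsup_n L_v(\tau_n)/\tau_n^\beta\le\max\{Ct_1^\beta,\lambda\}$ for every $t_1\in(0,1)$. The lower limit is at least $L_w(1)=\lambda$. Therefore
\begin{equation}\label{edge}
L_v(\tau_n)/\tau_n^\beta\to\lambda .
\end{equation}

\medskip
{\it Step 3. The limit is unique.} The curve $\tau\mapsto v^\tau(\cdot,1)$ is continuous, and precompact as $\tau\to\infty$. So its limit set is compact and connected. By Step 2 it has the form
$$
\{\sigma F_{k,\lambda}\mid\lambda_1\le\lambda\le\lambda_2\},\qquad 0<\lambda_1\le\lambda_2<\infty,
$$
with a fixed sign $\sigma$. We may assume that $\sigma F_k>0$ near the right end of its support.

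Suppose that $\lambda_1<\lambda<\lambda_2$. By Lemma \ref{lem:generic}, there is $s\in(0,1)$ such that
$$
d(x,t):=v(x,t)-\sigma W_{k,\lambda}(x,t+s)
$$
has finitely many sign changes on $\R$ at $t=t_0$. By Lemma \ref{lem:zero}, $\Z(d(\cdot,t))$ is constant for large $t$, and then the word of $d(\cdot,t)$ is also constant. We compute its last letter in two ways.

Along times at which the limit is $\sigma F_{k,\lambda_1}$, \eqref{edge} shows that $v$ vanishes near and beyond the free boundary $x=\lambda(t+s)^\beta$. So the last letter is $-$.

Along times at which the limit is $\sigma F_{k,\lambda_2}$, the word of $\sigma F_k$ occurs in $v(\cdot,t)$, and its last point can be taken to the right of $\lambda(t+s)^\beta$. Since $\Z(v(\cdot,t))\le k-2$, we have $v\ge0$ beyond that point. There $d=v$, so the last letter is $+$.

This contradiction shows that $\lambda_1=\lambda_2$. The proposition now follows from Step 2 and \eqref{edge}.
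\end{proof}

\medskip
\noindent
{\it Proof of Theorem \ref{thm:main}.} Let $z\in\Sol$ be the potential of $u$.

\medskip
{\it Step 1. Choice of $k$.} By Proposition \ref{prop:growth} and $\beta_j\to0$, the quotient $L_z(t)/t^{\beta_j}$ is unbounded for some $j\in\K$, $j\ge2$. By Lemmas \ref{lem:bd} (i) and \ref{lem:fast}, $z$ has a blow-down with finitely many sign changes. Define $k$ by
$$
k-2:=\min\{\Z(w(\cdot,t))\mid w\in\B(z),\ t>0\}.
$$
The minimum is nonnegative by Proposition \ref{prop:growth}, and it is even if $N\geq2$. So $k\in\K$ and $k\geq2$. By Lemma \ref{lem:bd} (ii), condition (b) of Proposition \ref{prop:conv} holds for $z$ and for every element of $\B(z)$.

\medskip
{\it Step 2. Some blow-down of $z$ is self-similar.} Let $w_1\in\B(z)$ attain the minimum at some time. By Proposition \ref{prop:growth} and Lemma \ref{lem:bd}, there is $w_2\in\B(w_1)\subset\B(z)$ such that $L_{w_2}(t)\to0$ as $t\to0$. By \eqref{lsc} and the definition of $k$, we have $\Z(w_2(\cdot,t))=k-2$ for all $t>0$. If $N\geq2$, Lemma \ref{lem:hole} gives $w_2(0,1)\ne0$. So Proposition \ref{prop:conv} applies to $w_2$. It shows that
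$$
\sigma'W_{k,\lambda'}\in\B(w_2)\subset\B(z)\quad\mbox{for some }\sigma',\ \lambda'.
$$

\medskip
{\it Step 3. Convergence.} By Lemma \ref{lem:noloss}, $z$ itself satisfies condition (a). Hence Proposition \ref{prop:conv} applies to $z$ and gives $\sigma$ and $\lambda$. Taking Laplacians at time $1$ and using $\alpha_k=\gamma_k+2\beta_k$, we obtain
$$
\tau^{\alpha_k}u(\tau^{\beta_k}x,\tau)\to\sigma U_{k,\lambda}(x,1)\quad\mbox{uniformly in } x,\ \mbox{ as }\tau\to\infty .
$$
This is the first assertion. It implies that the lower limits of $-l(t)/t^{\beta_k}$ and $r(t)/t^{\beta_k}$ are at least $\lambda$. Their upper limits are at most $\lambda$, because $L_z(t)/t^{\beta_k}\to\lambda$.
\hfill$\Box$

\medskip
\noindent
{\it Proof of Theorem \ref{thm:index}.} By \eqref{lsc}, $\Z(z(\cdot,t))\ge k-2$ for all $t>0$. By Lemma \ref{lem:noloss}, equality holds at some time, and hence at all later times.

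If $u_0$ is continuous, then $z$ is continuous up to $t=0$, and $z_0:=z(\cdot,0)$ is $C^2$ with $\Delta z_0=u_0$. By Lemma \ref{lem:zero}, $\Z(z_0)\ge k-2$. The derivative of a nonzero compactly supported $C^1$ function has at least one more sign change than the function. Applying this to $z_0$ and then to $|x|^{N-1}z_0'$, we get $\Z(u_0)\ge k$.
\hfill$\Box$

\end{document}
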